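# Parametric holomorphy of Helmholtz solutions beyond the wavelength scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nontrapping medium, the Helmholtz solution operator is known to be holomorphic in the coefficients on a complex ball of radius $c/k$. We enlarge the radius to $ck^{-1}\log k$ for Hölder perturbations of any positive exponent, also in the presence of a Dirichlet obstacle. Without an obstacle we find the sharp constant, and for Gevrey coefficients of order $1/\beta$ we obtain the radius $ck^{\beta-1}$. These rates are optimal in every dimension. For arbitrary rough or trapping media, we show that a resonance gap can replace the resolvent norm in the holomorphy criterion. We also prove a conjecture of Spence and Wunsch about their one-dimensional model.

## 1. Setting and results

Let $d\ge2$, and let $\Omega\subset\mathbb R^d$ be the connected exterior of a bounded Lipschitz obstacle, possibly empty. Let $A_0$ be real symmetric and $n_0$ real, both bounded and uniformly positive. The obstacle and the supports of $A_0-I$ and $n_0-1$ lie in $B_{R_0}$. Fix $R>R_0$ and write $\Omega_r=\Omega\cap B_r$.

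A *perturbation* is a pair $q=(a,b)$, consisting of a complex matrix function and a complex scalar function, both bounded and supported in $\overline B_{R_0}$. Put $\|q\|_\infty=\max(\|a\|_\infty,\|b\|_\infty)$. We call $q$ *real* if $a$ is Hermitian and $b$ is real. Every perturbation decomposes as $q=\operatorname{Re}q+i\operatorname{Im}q$ with both parts real.

Consider the outgoing problem
$$-k^{-2}\nabla\cdot((A_0+a)\nabla u)-(n_0+b)u=f,$$
with a Dirichlet or Neumann condition on $\partial\Omega$. As in [SW], let $\mathcal A(k,q):\mathcal H\to\mathcal H^*$ be its variational operator on $\Omega_R$, with the exact Dirichlet-to-Neumann map on $\partial B_R$. The energy space $\mathcal H$ has norm $(k^{-2}\|\nabla u\|^2+\|u\|^2)^{1/2}$.

Write $\mathcal R(k,q)=\mathcal A(k,q)^{-1}$. **Every bound on $\mathcal R$ below includes the assertion that the inverse exists.** Since $\mathcal A$ is affine in $q$, the inverse is holomorphic on the open set where it exists. Our results therefore give holomorphy of $y\mapsto\mathcal R(k,q(y))$ for any holomorphic parametrization with values in the stated regions. The constants do not depend on the number of parameters.

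### Previous results

Spence and Wunsch [SW, Theorem 1.1], generalizing Ganesh, Kuo and Sloan [GKS], proved
$$\|q\|_\infty\|\mathcal R(k,0)\|\le\tfrac12\quad\Longrightarrow\quad\|\mathcal R(k,q)\|\le2\|\mathcal R(k,0)\|.\tag{1}$$
For nontrapping media this gives the radius $c/k$. The same scale appears in the later work [GKNSS, HSS], and to my knowledge it is the best available.

In [SW], sharpness in the nontrapping case is shown for a discontinuous coefficient in one dimension. Remark 1.8 there conjectures that continuation is limited to $Ck^{-1}\log k$ when only a higher derivative jumps.

Larger regions are known for the *spectral* parameter: logarithmic ones for smooth coefficients [M, DSZ] and conormal potentials [GW], and power-size ones for Gevrey coefficients [R, X]. Here the frequency is real and the coefficients undergo general complex perturbations.

### New results

The first theorem holds in the full generality of (1). Resonances, and $\mathcal R(\kappa,q)$ for complex $\kappa$, are recalled in §2.

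**Theorem 1 (from resonance gaps to holomorphy).** There are $c,C>0$ with the following property. Let $0<\gamma\le ck$, and let $q_1,q_2$ be real, with
$$\|q_1\|_\infty\le c,\qquad\|q_2\|_\infty\le c\gamma/k.$$
Suppose that none of the real perturbations $q_1+tq_2$, $-2\le t\le2$, has a resonance in $|\kappa-k|\le\gamma$. Then
$$\|\mathcal R(k,q_1+iq_2)\|\le\max\Big\{\frac{Ck}{\gamma},\ \sup_{-2\le t\le2,\ |\kappa-k|\le\gamma}\|\mathcal R(\kappa,q_1+tq_2)\|\Big\}.$$

For large $k$, this contains the region in (1) up to a constant factor; see the end of §2.

We call the background *smooth and nontrapping* if $\partial\Omega,A_0,n_0$ are smooth and every generalized ray of $n_0\partial_t^2-\nabla\cdot A_0\nabla$ escapes to infinity in both time directions. We write $C^s$ for the Hölder space on $\overline\Omega$.

**Theorem 2 (logarithmic improvement).** Assume a smooth nontrapping background with the Dirichlet condition.

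(a) For every $M>0$ there is $N$ such that, for $k\ge N$ and smooth $q$,
$$\|q\|_{C^N}\le\frac1N,\quad\|\operatorname{Im}q\|_\infty\le M\frac{\log k}{k}\quad\Longrightarrow\quad\|\mathcal R(k,q)\|\le k^N.$$

(b) For every $s,\varepsilon>0$ there are $c,k_0>0$ such that, for $k\ge k_0$,
$$\|q\|_{C^s}\le k^{c-1},\quad\|\operatorname{Im}q\|_\infty\le c\frac{\log k}{k}\quad\Longrightarrow\quad\|\mathcal R(k,q)\|\le k^{1+\varepsilon}.$$

The perturbations need not vanish near the obstacle.

Now suppose that $\Omega=\mathbb R^d$. Put $p=A_0\xi\cdot\xi-n_0$ and $\sigma_q=a\xi\cdot\xi-b$. Define the maximal gain along rays by
$$\Gamma(q)=\sup\Big\{\int_0^T\operatorname{Im}\sigma_q(e^{tH_p}z)\,dt:\ p(z)=0,\ T\ge0\Big\}.$$
Nontrapping implies $|\Gamma(q)-\Gamma(q')|\le C\|q-q'\|_\infty$.

For $0<\beta<1$ and $f(z)=\int e^{iz\cdot\zeta}\,d\mu_f(\zeta)$, define the algebra norm
$$|f|_\lambda=\int e^{\lambda|\zeta|^\beta}\,d|\mu_f|(\zeta).$$
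For a perturbation, sum over its entries. A compactly supported function is Gevrey of order $1/\beta$ exactly when this norm is finite for some $\lambda>0$.

**Theorem 3 (sharp regions).** Assume a smooth nontrapping background with no obstacle.

(a) For every $s,M,\varepsilon>0$ there is $k_0$ such that, for $k\ge k_0$,
$$\|q\|_{C^s}\le M\frac{\log k}{k},\quad k\Gamma(q)\le(s-\varepsilon)\log k\quad\Longrightarrow\quad\|\mathcal R(k,q)\|\le k^{1+\varepsilon}e^{k\Gamma(q)}.$$

(b) Suppose that $A_0,n_0$ are Gevrey of order $1/\beta$. For every $\lambda>0$ there are $c,C,k_0>0$ such that, for $k\ge k_0$,
$$|q|_\lambda\le c,\quad\|\operatorname{Im}q\|_\infty\le ck^{\beta-1}\quad\Longrightarrow\quad\|\mathcal R(k,q)\|\le Ck\,e^{Ck\|\operatorname{Im}q\|_\infty}.$$

As a consequence of (b), let $q$ be real with $|q|_\lambda\le c/2$. Cauchy's formula for $q+\sum_{j=1}^m z_j\psi_j$, on the circles $|z_j|=(k|\psi_j|_\lambda)^{-1}$, gives for large $k$
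$$\|D_q^m\mathcal R(k,q)[\psi_1,\dots,\psi_m]\|\le Ck\prod_{j=1}^m\big(e^Ck|\psi_j|_\lambda\big),\qquad m\le ck^\beta.$$
For Gevrey media, this removes the factor $m!$ from the derivative bounds supplied by (1), in the stated range of $m$.

**Theorem 4 (optimality).** Let $\Omega=\mathbb R^d$, $A_0=I$ and $n_0=1$. Fix $s,\beta,\lambda$ and any one of the properties below. For every large $k$ there is a smooth radial $q_k=(0,b_k)$ with that property for which $\mathcal A(k,q_k)$ is not injective.

1. $\|q_k\|_\infty\le C/k$.
2. $\|q_k\|_{C^s}\le Ck^{-1}\log k$ and $k\Gamma(q_k)=s\log k+O(1)$.
3. $|q_k|_\lambda\le Ck^{\beta-1}$.

Thus a condition beyond $L^\infty$ is necessary to improve the order $1/k$. Both the constant $s$ and the exponent $\beta-1$ in Theorem 3 are optimal.

The last theorem concerns a fixed direction of perturbation. It proves the conjecture of [SW], with an exact asymptotic valid for all large $k$.

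**Theorem 5.** Let $\psi\in C^\infty([0,1])$, with $0\le\psi\le1$, vanish to exact order $m\ge1$ at $x=1$. Its extension by zero to $[0,\infty)$ is then $C^{m-1}$. Let $\varrho(k)$ be the least $|y|$, $y\in\mathbb C$, for which
$$k^{-2}u''+\big(1-(\tfrac12+y)\psi\big)u=0,\qquad u(0)=0,\quad u'(1)=iku(1)$$
has a nonzero solution. Then
$$\varrho(k)=\frac{m\log k+O(1)}{Lk},\qquad L=\int_0^1\frac{\psi}{\sqrt{1-\psi/2}}\,dx.$$

## 2. Proof of Theorem 1

### Complex scaling

Put $R_1=R+3$. Choose a smooth nondecreasing $\varphi$ that vanishes exactly on $[0,R_1]$ and is eventually constant. Take it small enough that the symmetric matrix $\Phi(x)=D(\varphi(|x|)x)$ satisfies $0\le\Phi\le I/2$. Note that $\Phi>0$ for $|x|>R_1$.

Let $V=H_0^1(\Omega)$ or $H^1(\Omega)$, according to the boundary condition. Define $P(\kappa,q):V\to V^*$ to be the Helmholtz operator with wavenumber $\kappa$ in $\Omega_{R_1}$, and
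$$-\kappa^{-2}\big((I+i\Phi)^{-1}\nabla\big)\cdot\big((I+i\Phi)^{-1}\nabla\big)-1\qquad\text{for }|x|>R_0.$$

We use three standard facts about complex scaling [DZ, §4.5]. They hold for $|\arg\kappa|<c_0$ and $\|q\|_\infty<c_0$, with $c_0$ small. The deformation involves only the free exterior equation, so rough complex coefficients inside $B_{R_0}$ do not affect it.

**(F1)** $P(\kappa,q)$ is a holomorphic Fredholm family of index zero. For real $q$, the resonances are the values of $\kappa$ at which it is not invertible.

**(F2)** For $\operatorname{Im}\kappa\ge0$, the scaled Dirichlet problem outside $B_R$ is uniquely solvable and has the outgoing Dirichlet-to-Neumann map. Eliminating the exterior shows that $P$ is invertible exactly when $\mathcal A$ is. In that case $\mathcal R=\pi P^{-1}\pi^*$, where $\pi$ is restriction to $\Omega_R$. This formula also defines $\mathcal R$ for $\operatorname{Im}\kappa<0$.

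**(F3)** Suppose that $Pu$ is supported in $\overline B_{R+1}$. Let $\chi\in C_c^\infty(B_{R+2})$ equal $1$ near $\overline B_{R+1}$. Then
$$(1-\chi)u=R_{\rm free}(\kappa)[\Delta,\chi]u\quad\text{in }B_{R_1},$$
where $R_{\rm free}$ is the continued outgoing resolvent of $-\Delta$. Moreover, $u=0$ in $\Omega_{R+2}$ implies $u=0$, because the free scaled operator is invertible.

For $\kappa$ near $k$, we use the $k$-weighted norms.

**Lemma 6.** After decreasing $c_0$, if $0<\arg\kappa<c_0$, $\|q\|_\infty<c_0$ and $\|\operatorname{Im}q\|_\infty\le c_0\operatorname{Im}\kappa/|\kappa|$, then
$$\|\mathcal R(\kappa,q)\|\le C|\kappa|/\operatorname{Im}\kappa.$$

*Proof.* Let $\vartheta=\arg\kappa$, and let $\mathfrak a$ be the unscaled Helmholtz form on $V$. Let $m_0>0$ be a lower bound for $A_0+\operatorname{Re}a$ and $n_0+\operatorname{Re}b$. Then
$$-\operatorname{Im}\big(e^{i\vartheta}\mathfrak a(u,u)\big)\ge\big(m_0\sin\vartheta-\|\operatorname{Im}q\|_\infty\big)\big(|\kappa|^{-2}\|\nabla u\|^2+\|u\|^2\big).$$
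Apply Lax–Milgram. For $\operatorname{Im}\kappa>0$, the outgoing solutions are exactly the solutions in $V$. ∎

### A family of analytic discs

We use the Hartogs continuity argument that underlies the local Bochner tube theorem. On the rectangle $D=[-2,2]+i[0,2]$, set
$$\kappa_t(z)=k+\frac\gamma7\Big(z-i+\frac i2(z-i)^2+it\Big),\qquad F_t(z)=P(\kappa_t(z),q_1+zq_2),$$
for $0\le t\le2$. Since $\sqrt5+\frac52+2<7$, we have $|\kappa_t(z)-k|\le\gamma$. Writing $z-i=X+iY$,
$$\operatorname{Im}\kappa_t(z)=\frac\gamma7\Big(Y+\frac{X^2-Y^2}{2}+t\Big).$$

This is at least $\gamma/14$ on the top and the two vertical sides of $D$. When $t=2$, the same bound holds on all of $D$. For small $c$, Lemma 6 makes $F_t(z)$ invertible at all these points. On the bottom side $z$ is real, and $F_t(z)$ is invertible by hypothesis. By compactness, $\|F_t(z)^{-1}\|\le K$ on $[0,2]\times\partial D$ for some finite $K$.

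Let $\mathcal T$ be the set of $t\in[0,2]$ for which $F_t$ is invertible throughout $D$. It is open and contains $2$. For $t\in\mathcal T$, the maximum principle gives $\|F_t^{-1}\|\le K$ on $D$. A Neumann series then shows that $\mathcal T$ is closed. Hence $0\in\mathcal T$.

Since $\kappa_0(i)=k$, the operator $P(k,q_1+iq_2)$ is invertible. The maximum principle for $\pi F_0^{-1}\pi^*$ gives the asserted bound. ∎

**Comparison with (1).** For large real $k$, the scaled resolvent is bounded by a constant times the cutoff resolvent [GLS, §1.3]. Thus $\|P(k,0)^{-1}\|\le C\|\mathcal R(k,0)\|$. A Neumann series verifies the hypothesis of Theorem 1 with $\gamma=c'k/\|\mathcal R(k,0)\|$ whenever $\|q\|_\infty\le c''/\|\mathcal R(k,0)\|$.

## 3. Proof of Theorem 2

A logarithmic resonance gap for one nontrapping medium is classical. We need a version that is uniform in the coefficients, and obtain it by treating the parameter as an extra variable.

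We use the Melrose–Sjöstrand propagation theorem [MS] in the form [H, Theorem 24.5.3]:

> Let $W$ be a smooth second-order differential operator with real principal symbol and noncharacteristic boundary. Let $U$ be an extendible distribution with zero Dirichlet data and with $WU$ smooth up to the boundary. Then $\operatorname{WF}_b(U)$ lies in the compressed characteristic set and is a union of maximally extended generalized bicharacteristics.

**Lemma 7.** Under the assumptions of Theorem 2, for each $M$ there is $N$ such that $P(\kappa,q)$ is invertible and $\|\mathcal R(\kappa,q)\|\le|\kappa|^N$ whenever $q$ is smooth and real and
$$\|q\|_{C^N}\le1/N,\qquad\operatorname{Re}\kappa\ge N,\qquad|\operatorname{Im}\kappa|\le M\log\operatorname{Re}\kappa.\tag{2}$$

*Proof.* We first show that, for some $N$, (2) implies
$$\|u\|_{H^1(\Omega_{R+2})}\le|\kappa|^N\|Pu\|_{H^N}\tag{3}$$
whenever $u\in V$ and $Pu\in C^\infty(\overline\Omega)$ is supported in $\overline B_{R+1}$. Sobolev norms in this proof are unweighted.

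*Step 1: combining counterexamples.* If (3) fails for every $N$, there are sequences $q_j,\kappa_j,u_j$ such that, with $k_j=\operatorname{Re}\kappa_j$ and $f_j=P(\kappa_j,q_j)u_j$,
$$k_j\ge2^j,\quad\|q_j\|_{C^j}\le2^{-j},\quad\|u_j\|_{H^1(\Omega_{R+2})}=1,\quad\|f_j\|_{H^j}\le k_j^{-j},$$
and $|\operatorname{Im}\kappa_j|\le M\log k_j$. We keep only large $j$. Each $u_j$ is smooth. By (F3), the $u_j$ are polynomially bounded in $H^1(\Omega_{R_1})$.

Choose bump functions $\phi_j(\sigma)$ and $\tilde\phi_j(\sigma)$, with values in $[0,1]$ and supported near $1/j$, such that:

- $\phi_j(1/j)=1$, and $\tilde\phi_j=1$ on $\operatorname{supp}\phi_j$;
- the $\tilde\phi_j$ have disjoint supports;
- their derivatives of order $l$ are $O_l(j^{2l})$.

As in the curve lemma of [KM], the sum $(a,b)(x,\sigma)=\sum_j\tilde\phi_j(\sigma)q_j(x)$ is smooth, and it vanishes to infinite order at $\sigma=0$. On $\mathbb R_t\times\Omega_{R_1}\times\mathbb R_\sigma$, put
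$$W=(n_0+b)\partial_t^2-\nabla_x\cdot(A_0+a)\nabla_x,\qquad U=\sum_j\phi_j(\sigma)e^{-i\kappa_jt}u_j(x).$$

For $|t|\le T$ we have $|e^{-i\kappa_jt}|\le k_j^{MT}$. On this interval, the series and all its $\sigma$-derivatives therefore converge in one fixed space $L^2_\sigma H_t^{-m}H_x^1$. The Dirichlet trace of $U$ is zero, and
$$WU=\sum_j\phi_je^{-i\kappa_jt}\kappa_j^2f_j$$
is smooth up to the boundary. The principal symbol of $W$ is real because $a$ is Hermitian.

*Step 2: $U$ is smooth.* Let $(\tau,\xi,\eta)$ be dual to $(t,x,\sigma)$. The sum is locally finite for $\sigma\ne0$. The uniform regularity of the $\sigma$-derivatives excludes wavefront set with $\eta\ne0$. At the boundary it first gives tangential regularity, and the equation then gives normal regularity. Thus
$$\operatorname{WF}_b(U)\subset\{\sigma=\eta=0\}.$$
Characteristic points in this set have $\tau\ne0$, and their generalized bicharacteristics are those of the background.

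Consider the annulus $R+2<|x|<R_1$. By (F3) and the Hankel asymptotics of the free kernel, the $j$th term of $U$ there is an integral over $x'\in\operatorname{supp}\nabla\chi$ with phase $k_j(|x-x'|-t)$. Its amplitude is polynomially bounded, locally in $t$. Each derivative in $(t,x,\sigma)$ costs only a power of $\log k_j$.

Nonstationary phase therefore shows that, over the annulus, $\operatorname{WF}(U)$ contains only positive multiples of
$$(\tau,\xi,\eta)=\Big(-1,\frac{x-x'}{|x-x'|},0\Big),\qquad|x'|<R+2.$$
Along the corresponding rays, $|x|$ is strictly increasing in $t$.

If $\operatorname{WF}_b(U)$ were nonempty, it would contain a maximally extended ray. Followed backward in time, this ray escapes. It therefore passes through a point of the annulus where $|x|$ is decreasing in $t$, which is impossible.

Hence $U$ is smooth up to the obstacle. It follows that $\kappa_ju_j=i\partial_tU(0,\cdot,1/j)$ is bounded in $H^1(\Omega_{R+2})$. This contradicts the normalization and proves (3).

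*Step 3: removing the derivative loss.* By (3), (F3) and (F1), $P$ is invertible. Put $A=A_0+a$ and $n=n_0+b$, and let $E=(1-\nabla\cdot A\nabla)^{-1}$ with Dirichlet conditions on $\Omega$. If $\chi\in C_c^\infty(B_{R+1})$ equals $1$ near $\operatorname{supp}f$, then
$$P^{-1}f=\kappa^2\chi Ef+P^{-1}f',\qquad f'=\big((1+\kappa^2n)\chi+[\nabla\cdot A\nabla,\chi]\big)Ef.$$
Elliptic regularity gives $\|f'\|_{H^{l+1}}\le C_l|\kappa|^2\|f\|_{H^l}$ for $l\ge-1$. The constant involves only finitely many derivatives of $q$.

Start with $f\in\pi^*\mathcal H^*$ and iterate $N+1$ times with nested cutoffs. Apply (3), extended by density, to the last remainder. Increasing $N$ proves the lemma. ∎

**Proof of Theorem 2(a).** Apply Theorem 1 with $q_1=\operatorname{Re}q$, $q_2=\operatorname{Im}q$ and $\gamma=(M/c)\log k$. Lemma 7, used with $2M/c$, supplies the hypothesis and the bound after $N$ is increased. ∎

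**Proof of Theorem 2(b).** Take $N$ from Lemma 7 with $M=1$. We may assume that $s<1$ and $\varepsilon\le s/(4N)$.

First let $q'$ be smooth and real, with $\|q'\|_{C^N}\le1/N$. Consider the half-disc
$$|\kappa-k-i|\le\tfrac12\log k,\qquad\operatorname{Im}\kappa\le1.$$
On it, $\|\mathcal R(\kappa,q')\|\le(2k)^N$. On and above its diameter, Lemma 6 gives the bound $Ck$.

At points of the half-disc with $|\kappa-k|\le\eta\log k$, the arc has harmonic measure at most $C\eta$ for large $k$. Since $\log\|\mathcal R\|$ is subharmonic, a small fixed $\eta>0$ gives
$$\|\mathcal R(\kappa,q')\|\le k^{1+\varepsilon/2}\qquad\text{for }|\kappa-k|\le\eta\log k.\tag{4}$$

Now extend $q$ across the boundary by reflection, and mollify at scale $k^{-1/(2N)}$ to obtain $q^\sharp$. The slight enlargement of the support is harmless, since $R_0<R$ may be increased. We have
$$\|q^\sharp\|_{C^N}\le Ck^{c-1/2},\qquad\|\operatorname{Im}q^\sharp\|_\infty\le Cc\frac{\log k}{k},\qquad\|q-q^\sharp\|_\infty\le Ck^{c-1-s/(2N)}.$$

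For sufficiently small $c\le s/(4N)$, Theorem 1 and (4) give $\|\mathcal R(k,q^\sharp)\|\le k^{1+\varepsilon/2}$. Consequently
$$\|q-q^\sharp\|_\infty\|\mathcal R(k,q^\sharp)\|\le Ck^{-s/(8N)}.$$
A Neumann series finishes the proof. ∎

## 4. Proof of Theorem 3

We conjugate by exponentials of escape functions, as in [M, DSZ]. Adapting the weight to averages of the imaginary part follows an idea in [S]. The semiclassical calculus and the Gårding inequalities are used as in [Z].

Put $h=1/k$. Let $\operatorname{Op}$ denote semiclassical Weyl quantization, and $\|\cdot\|_{\pm1}$ the $H_h^{\pm1}$ norms. Unless stated otherwise, operator norms are from $H_h^1$ to $H_h^{-1}$. Write
$$P(k,q)=P_0+Q_q,\qquad Q_q=hD\cdot a\,hD-b,\qquad\|Q_q\|\le\|q\|_\infty.$$

The principal symbol $\tilde p$ of $P_0$ equals $p$ for $|x|\le R_1$, and equals $(I+i\Phi)^{-2}\xi\cdot\xi-1$ elsewhere. Hence $\operatorname{Im}\tilde p\le0$, and the zero set of $\tilde p$ is the compact set
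$$Z=\{p=0,\ |x|\le R_1\}.$$
On $Z$ we have $d\tilde p=dp$. Outside any neighborhood of $Z$, we have $|\tilde p|\ge c\langle\xi\rangle^2$.

### Two lemmas

**Lemma 8.** For a continuous perturbation $w$ and $\eta>0$, there is a real $g\in C_c^\infty(\mathbb R^{2d})$ such that
$$-\eta\le g\le\Gamma(w)+\eta,\qquad H_pg>\operatorname{Im}\sigma_w\ \text{ on }Z.$$

*Proof.* Rays spend a uniformly bounded time in $B_{R_1+1}$. By uniform approximation, we can therefore choose a real $v\in C_c^\infty(\{p=0\})$ with $v>\operatorname{Im}\sigma_w$ on $Z$, whose integral over every ray segment is at most $\Gamma(w)+\eta$.

For $\mu>0$ and $p(z)=0$, put
$$I(z)=\int_0^\infty\exp\Big(-t+\mu\int_{-t}^0v(e^{rH_p}z)\,dr\Big)dt.$$
Nontrapping makes $I$ smooth. Directly from the definition,
$$(1+\mu\|v\|_\infty)^{-1}\le I\le e^{\mu(\Gamma(w)+\eta)},\qquad H_pI=1+(\mu v-1)I.$$
Thus $g=\mu^{-1}\log I$ satisfies $H_pg>v-1/\mu$. For large $\mu$, it has the required properties on $\{p=0\}$. Extend it homogeneously of degree zero in $\xi$. Then multiply by a cutoff with values in $[0,1]$ that is supported near $Z$ and equals $1$ on a neighborhood of $Z$. ∎

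**Lemma 9.** Let $w$ be continuous, and let $g\in C_c^\infty$ be real with $H_pg>\operatorname{Im}\sigma_w$ on $Z$. Put $T=Q_w-i\operatorname{Op}(H_{\tilde p}g)$. There are $\delta,C>0$ such that, if
$$\delta^{-1}\le\tau\le\delta/h,\qquad S=S^*,\quad\|S\|\le\delta,\qquad\|E\|\le\delta h\tau,$$
then $\mathcal L=P_0+S+h\tau T+E$ satisfies
$$\|u\|_1\le C(h\tau)^{-1}\|\mathcal Lu\|_{-1}.$$

*Proof.* For a large constant $\Lambda$ and some $c>0$,
$$-\operatorname{Im}(\sigma_w-iH_{\tilde p}g)+\Lambda\langle\xi\rangle^{-2}|\tilde p|^2\ge2c\langle\xi\rangle^2.$$
Approximate $w$ uniformly by a fixed smooth perturbation and apply Gårding's inequality. For small $h$, this gives
$$c\|u\|_1^2\le-\operatorname{Im}\langle Tu,u\rangle+\Lambda\|P_0u\|_{-1}^2.\tag{5}$$
The hypotheses force $h\le\delta^2$, so (5) applies when $\delta$ is small.

The sharp Gårding inequality gives $\operatorname{Im}\langle P_0u,u\rangle\le Ch\|u\|_1^2$. We also have $\operatorname{Im}\langle Su,u\rangle=0$ and
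$$\|P_0u\|_{-1}\le\|\mathcal Lu\|_{-1}+C\delta\|u\|_1.$$
Multiplying (5) by $h\tau$ and using $h\le\delta h\tau$, we obtain
$$(c-C\delta)h\tau\|u\|_1^2\le\|\mathcal Lu\|_{-1}\|u\|_1+2\Lambda h\tau\|\mathcal Lu\|_{-1}^2.$$
The conclusion follows for small $\delta$. ∎

From now on, write
$$G=\operatorname{Op}(g),\qquad\operatorname{ad}X=[X,G],\qquad X(t)=e^{-tG}Xe^{tG}.$$
Taylor's formula reads
$$X(\tau)=\sum_{j<J}\frac{\tau^j}{j!}\operatorname{ad}^jX+\int_0^\tau\frac{(\tau-t)^{J-1}}{(J-1)!}(\operatorname{ad}^JX)(t)\,dt.\tag{6}$$

### The Hölder case

Suppose that (a) fails along a sequence $k\to\infty$. Put $\tau=\log k$. By Arzelà–Ascoli, we may assume that $q/(h\tau)\to w$ uniformly. Set $\Gamma_*=\Gamma(w)\le s-\varepsilon$. Then
$$k\Gamma(q)=(\Gamma_*+o(1))\log k.$$
Choose $\eta>0$ and $0<\rho<1$ with $5\eta<\varepsilon$ and $\rho s>\Gamma_*+5\eta$. Take $g$ from Lemma 8.

For small $h$, the self-adjoint operator $G$ has spectrum in $[-2\eta,\Gamma_*+2\eta]$. It is uniformly bounded from $H_h^{-1}$ to $H_h^1$. The identity
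$$e^{tG}=I+tG+G\Big(\int_0^t(t-r)e^{rG}\,dr\Big)G$$
transfers the $L^2$ bounds on $e^{tG}$, for $|t|\le\tau$, to $H_h^{\pm1}$ at the cost of a factor $C\tau^2$. Hence
$$\|e^{tG}\|\,\|e^{-tG}\|\le h^{-\Gamma_*-5\eta},\qquad0\le t\le\tau,\tag{7}$$
where each factor may be measured on either $H_h^1$ or $H_h^{-1}$.

The symbol calculus gives $\operatorname{ad}^jP_0=O(h^j)$ and $\operatorname{ad}P_0=-ih\operatorname{Op}(H_{\tilde p}g)+O(h^2)$. Using (6) with a large fixed $J$, and (7) for the remainder, we get
$$P_0(\tau)=P_0-ih\tau\operatorname{Op}(H_{\tilde p}g)+O(h^2\tau^2).\tag{8}$$

Mollify $q$ at scale $h^\rho$, with a kernel whose moments of orders $1,\dots,\lfloor s\rfloor$ vanish. The result $q^\sharp$ satisfies
$$\|q-q^\sharp\|_\infty\le Ch\tau\,h^{\rho s},\qquad\|\partial^\alpha q^\sharp\|_\infty\le C_\alpha h\tau\,h^{-\rho|\alpha|}.$$
After the substitution $x=h^\rho\tilde x$, both $Q_{q^\sharp}/(h\tau)$ and $G$ lie in the ordinary calculus with semiclassical parameter $h^{1-\rho}$. Therefore
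$$\operatorname{ad}^jQ_{q^\sharp}=O(h\tau\,h^{j(1-\rho)}).$$
By (6) and (7), again with a large fixed $J$,
$$Q_{q^\sharp}(\tau)=Q_{q^\sharp}+o(h\tau)=h\tau Q_w+o(h\tau).$$
For the rough part, (7) alone gives
$$\|Q_{q-q^\sharp}(\tau)\|\le Ch\tau\,h^{\rho s-\Gamma_*-5\eta}=o(h\tau).$$

We have shown that $e^{-\tau G}P(k,q)e^{\tau G}=P_0+h\tau T+o(h\tau)$. By Lemma 9 and (F1), $P(k,q)$ is invertible. Undoing the conjugation with (7) yields, for large $k$,
$$\|\mathcal R(k,q)\|\le C(h\tau)^{-1}h^{-\Gamma_*-5\eta}\le k^{1+\varepsilon}e^{k\Gamma(q)}.$$
This contradiction proves (a). ∎

### The Gevrey case

Choose the scaling function $\varphi$ to be Gevrey of order $1/\beta$. Apply Lemma 8 with $w=0$, and mollify $g$ with a compactly supported Gevrey kernel, preserving $H_pg>0$ on $Z$.

Decreasing $\lambda$ only strengthens the assertion. We may therefore assume that $g$ and the coefficients of $P_0$ have finite $|\cdot|_\lambda$ norms.

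The operators $\operatorname{Op}(e^{iz\cdot\zeta})$ are unitary. The commutator of those with frequencies $\zeta$ and $\zeta'$ is the one with frequency $\zeta+\zeta'$, multiplied by $\pm2i\sin(h\omega(\zeta,\zeta')/2)$, where $\omega$ is the symplectic form. This factor has modulus at most
$$\min(2,h|\zeta||\zeta'|)\le2h^\beta|\zeta|^\beta|\zeta'|^\beta.\tag{9}$$
Subadditivity of $|\zeta|^\beta$ now gives
$$\|\operatorname{ad}^j\operatorname{Op}(f)\|_{L^2\to L^2}\le(2h^\beta)^j\int\Big(\sum_{l=0}^j|\zeta_l|^\beta\Big)^j\,d|\mu_f|(\zeta_0)\prod_{l=1}^j|\zeta_l|^\beta\,d|\mu_g|(\zeta_l).$$
Since $r^j\le j!(2/\lambda)^je^{\lambda r/2}$, the right side is at most $j!(C_gh^\beta)^j|f|_{\lambda/2}$. Summing the Taylor series gives
$$\|e^{-tG}\operatorname{Op}(f)e^{tG}\|_{L^2\to L^2}\le2|f|_{\lambda/2},\qquad0\le t\le\tau_*:=\frac{h^{-\beta}}{2C_g}.\tag{10}$$

Let $X$ be $hD_j$, or multiplication by a function with bounded $|\cdot|_\lambda$ norm. By the bound $h|\zeta||\zeta'|$ in (9), the symbols of $\operatorname{ad}X$ and $\operatorname{ad}^2X$ have $|\cdot|_{\lambda/2}$ norms $O(h)$ and $O(h^2)$. For $1\le\tau\le\tau_*$, (6) and (10) therefore give
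$$X(\tau)-X=O(h\tau),\qquad X(\tau)-X-\tau\operatorname{ad}X=O(h^2\tau^2)$$
as operators on $L^2$.

Write $P_0$ and $Q_q$ in divergence form and conjugate each factor. This proves (8) in the present range of $\tau$, and also
$$Q_q(\tau)=Q_q+O(h\tau|q|_\lambda).$$
Thus $e^{-\tau G}P(k,q)e^{\tau G}$ has the form in Lemma 9, with $w=0$, $S=Q_{\operatorname{Re}q}$ and
$$\|E\|\le\|\operatorname{Im}q\|_\infty+C\big(h\tau|q|_\lambda+h^2\tau^2\big).$$

Take $\tau=2\delta^{-1}(1+k\|\operatorname{Im}q\|_\infty)$. For small $c$ and large $k$, we have $\tau\le\tau_*$, and all the hypotheses of Lemma 9 hold. Since $\|e^{\pm\tau G}\|\le e^{C\tau}$ on $H_h^{\pm1}$, Lemma 9 and (F1) give
$$\|\mathcal R(k,q)\|\le C(h\tau)^{-1}e^{C\tau}.$$
This proves (b). ∎

## 5. Proof of Theorem 4

We construct an outgoing function first, and then read off the coefficient.

Let $\|\cdot\|_*$ be the $L^\infty$, $C^s$ or $|\cdot|_\lambda$ norm, according to the case. Each is submultiplicative up to a constant. All fixed cutoffs below, including $\phi$, are Gevrey of an order $\sigma$ with $1<\sigma<1/\beta$. Functions of $r=|x|$ are regarded as functions on $\mathbb R^d$.

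Put $\nu=d/2-1$ and $\mu=\nu^2-1/4$. For $u=r^{-(d-1)/2}v(r)$, the homogeneous equation becomes
$$v''+\big(k^2(1+b)-\mu r^{-2}\big)v=0.\tag{11}$$
The functions $Y_+(t)=t^{1/2}H_\nu^{(1)}(t)$ and $Y_-(t)=t^{1/2}H_\nu^{(2)}(t)$ solve $Y''+(1-\mu t^{-2})Y=0$. For $|\arg t|\le\pi/4$, they satisfy
$$Y_\pm(t)=c_\pm e^{\pm it}\big(1+O(|t|^{-1})\big),\qquad c_\pm\ne0.\tag{12}$$

**The interior solution.** Fix $0<r_1<r_2<r_3<R_0$. Choose $\phi$ with $\phi(0)=0$ and $\phi=1$ on $[r_1,\infty)$, such that $\phi'$ is nonincreasing and is constant near $0$. For small $\delta>0$, put
$$\zeta(r)=r-i\delta\phi(r),\qquad v_{\rm in}=(\zeta')^{-1/2}(Y_++Y_-)(k\zeta).$$
Differentiation shows that $v_{\rm in}$ solves (11) with
$$b_{\rm in}=(\zeta')^2-1+k^{-2}\Big[\mu\big(r^{-2}-(\zeta'/\zeta)^2\big)-(\zeta')^{1/2}\big((\zeta')^{-1/2}\big)''\Big].$$

Near the origin $\zeta$ is linear, so the bracket vanishes and $b_{\rm in}$ is constant. There $u$ is a nonzero multiple of $r^{-\nu}J_\nu(k\zeta'(0)r)$, and is therefore smooth.

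Let $\chi=1$ for $r\le r_2$ and $\chi=0$ for $r\ge r_3$. The formula for $b_{\rm in}$ gives
$$\|\chi b_{\rm in}+2i\delta\phi'\|_*\le C(\delta^2+k^{-2}).\tag{13}$$

**Gluing to an outgoing solution.** For $r\ge r_1$, put
$$v_{\rm out}=e^{k\delta}Y_+(kr),\qquad\theta=\frac{v_{\rm in}}{v_{\rm out}}-1,\qquad\ell=\frac{v_{\rm out}'}{v_{\rm out}}.$$
By (12),
$$\theta=k^{-1}f_1+e^{-2k\delta}e^{-2ikr}f_2,$$
where $f_1,f_2$ and $\ell/k$ extend to uniformly bounded holomorphic functions on a fixed neighborhood of $[r_1,R_0]$.

Let $\tilde\chi$ be supported in $(r_1,R_0)$ and equal $1$ on $[r_2,r_3]$. For any such bounded holomorphic $f$,
$$\|\tilde\chi e^{-2ikr}f\|_*\le CN_k,\qquad N_k=1,\quad k^s,\quad\text{or}\quad e^{C_1k^\beta},$$
in the three respective cases.

The first two bounds are immediate. For the third, Cauchy's estimates and Leibniz's rule bound the derivatives of order $j$ by $C^{j+1}(k+j^\sigma)^j$. The Fourier transform is therefore bounded everywhere, and is $O(e^{-c|\xi|^{1/\sigma}})$ for $|\xi|\ge C'k$. Integrating against $e^{\lambda|\xi|^\beta}$ proves the bound.

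It follows that
$$\|\tilde\chi\theta\|_*+k^{-1}\|\tilde\chi(\theta'+\ell\theta)\|_*\le C\big(k^{-1}+N_ke^{-2k\delta}\big).\tag{14}$$
Choose
$$2k\delta=\log N_k+C_2,$$
with $C_2$ large and fixed. Then $\delta\to0$. By (14) and a Neumann series, $(1+\chi\tilde\chi\theta)^{-1}$ is bounded in $\|\cdot\|_*$.

Set $v=\chi v_{\rm in}+(1-\chi)v_{\rm out}$. It solves (11) with
$$b=\chi b_{\rm in}+\frac{\chi(1-\chi)\theta b_{\rm in}-k^{-2}\big(\chi''\theta+2\chi'(\theta'+\ell\theta)\big)}{1+\chi\theta},$$
where the fraction is defined to be zero outside $[r_2,r_3]$. This $b$ is smooth and supported in $\overline B_{r_3}$. The corresponding $u$ is nonzero and outgoing, so $\mathcal A(k,(0,b))$ is not injective.

Since $\|\tilde\chi b_{\rm in}\|_*=O(k^{-2})$, (13) and (14) give
$$\|b+2i\delta\phi'\|_*\le C(\delta^2+k^{-1}).$$
This proves the norm bounds in all three cases.

It remains to compute the gain in case 2. Because $\phi'$ is nonnegative and nonincreasing, the largest line integral of $\phi'(|x|)$ is attained on a diameter and equals $2$. Rays have speed $2$. Hence
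$$k\Gamma((0,b))=2k\delta+O(k\delta^2+1)=s\log k+O(1).\qquad∎$$

## 6. Proof of Theorem 5

We adapt the WKB computation of the reflection coefficient in [B, GW], with $y$ in place of the energy. Put $h=1/k$ and $n=1-(\frac12+y)\psi$. Work in the disc $|y|\le Mh\log k$, where $M>m/L$ is fixed.

**Approximate solutions.** The function $\exp(ik\int_0^xw)$ solves the equation when $w^2-ihw'=n$. Define $w^\pm=\sum_{j=0}^Jh^jw_j^\pm$, with $J>m$, by
$$w_0^\pm=\pm\sqrt n,\qquad2w_0^\pm w_j^\pm=i(w_{j-1}^\pm)'-\sum_{l=1}^{j-1}w_l^\pm w_{j-l}^\pm.$$
These functions are smooth in $x\in[0,1]$ and holomorphic in $y$, and $w_1^+=w_1^-$.

At $x=1$, the function $w_0^+-1$ vanishes to exact order $m$. Inductively, $w_j^+$ vanishes to exact order $m-j$ for $1\le j\le m$, because the products in the recursion vanish to the higher order $2m-j$. Consequently
$$w^+(1)=1+(c_*+o(1))h^m,\qquad w^-(1)=-1+O(h),\qquad c_*\ne0.$$

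Put $\tilde u=e^{ik\int_0^xw^+}-e^{ik\int_0^xw^-}$. Then $\tilde u(0)=0$ and $\tilde u'(0)\ne0$. Let $u$ be the exact solution with the same Cauchy data.

Both exponentials and their reciprocals are $O(h^{-C})$, with $C$ independent of $J$. The propagator for $(u,hu')$ obeys the same bound, by Gronwall's inequality applied to $|hu'|^2+(1-\psi/2)|u|^2$. The residual of $\tilde u$ is $O(h^{J+1-C})$. Duhamel's formula therefore gives
$$|u-\tilde u|+h|u'-\tilde u'|=O(h^{J-2C}).$$

**Location of the zeros.** The boundary value problem has a nonzero solution exactly at the zeros of the holomorphic function
$$F(y)=e^{-ik\int_0^1w^-}\Big(\frac{u'(1)}{ik}-u(1)\Big).$$
With $S=\int_0^1\sqrt{1-\psi/2}\,dx$, we have
$$k\int_0^1(w^+-w^-)\,dx=2kS-kLy+o(1).$$
For a sufficiently large fixed $J$, uniformly in the disc,
$$F(y)=2+o(1)+(c_*+o(1))k^{-m}e^{2ikS-ikLy}.$$
Every zero in the disc therefore satisfies $kL\operatorname{Im}y=m\log k+O(1)$. This gives the lower bound for $\varrho(k)$.

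For the upper bound, put $z=kLy$. The function $2+c_*k^{-m}e^{2ikS-iz}$ has a zero $z_k$ with $|\operatorname{Re}z_k|\le\pi$ and $\operatorname{Im}z_k=m\log k+O(1)$. On $|z-z_k|=1$, this function is bounded away from zero and differs from $F$ by $o(1)$. Rouché's theorem gives a zero of $F$ inside that circle, which completes the proof. ∎
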